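\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\z{{\mathfrak z}}
\newcommand\cf{{\mathfrak c}}
\newcommand\K{\mathbb K}
\newcommand\Z{\mathbb Z}
\newcommand\Orb{\mathbb O}
\newcommand\U{\mathcal U}
\newcommand\Walg{\mathcal W}
\newcommand\Sk{\mathcal S}
\newcommand\ug{\underline{\g}}
\newcommand\um{\underline{\m}}
\newcommand\ue{\underline{e}}
\newcommand\uh{\underline{h}}
\newcommand\uchi{\underline{\chi}}
\newcommand\uQ{\underline{Q}}
\newcommand\uW{\underline{\Walg}}
\newcommand\uO{\underline{\Orb}}
\newcommand\uSk{\underline{\Sk}}
\newcommand\F{\operatorname{F}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ann{\operatorname{Ann}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
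\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title{Parabolic induction for W-algebras via twisting functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Suppose that a nilpotent orbit in a reductive Lie algebra is induced from an orbit in a Levi subalgebra. By a theorem of Losev, there is an exact dimension preserving functor between the categories of finite dimensional modules over the two corresponding W-algebras. We give a short algebraic proof of this theorem. The functor is explicit: one parabolically induces a Whittaker module, applies finitely many twisting functors, and takes Whittaker vectors. The argument uses graded polynomial algebras and needs no deformation quantization, formal schemes or completions. It also shows that the functor agrees with the parabolic induction of ideals.
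\end{abstract}
\maketitle

\section{Introduction}
\subsection{W-algebras and induced orbits}
We work over an algebraically closed field $\K$ of characteristic $0$. To a nilpotent element $e$ of a reductive Lie algebra $\g$ Premet \cite{Premet1} attached an associative algebra $U(\g,e)$, the finite W-algebra. Up to isomorphism it depends only on the orbit of $e$. By Skryabin's theorem, its modules are the same as Whittaker $\g$-modules.

Let $\p=\ug\oplus\n$ be a parabolic subalgebra of $\g$ with Levi factor $\ug$ and nilradical $\n$, and let $\uO\subset\ug$ be a nilpotent orbit. Exactly one nilpotent orbit $\Orb\subset\g$ meets $\uO+\n$ in a dense subset. Following Lusztig and Spaltenstein \cite{LS}, one says that $\Orb$ is \emph{induced} from $\uO$. Take $\ue\in\uO$ and $e\in\Orb$.

There are two general results relating $U(\ug,\ue)$ to $U(\g,e)$. Premet \cite{Premet2} showed, by reduction modulo $p$, that if the first algebra has a one-dimensional module, then so does the second. Losev \cite[Theorem 1.2.1]{Losev} then constructed an exact dimension preserving functor on all finite dimensional modules. He obtained it from an embedding of $U(\g,e)$ into a completion of $U(\ug,\ue)$. His construction relies on the description of W-algebras by Fedosov quantization \cite{Wquant}, on the local structure of Hamiltonian actions, and on the classification of equivariant star-products on formal schemes.

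More direct constructions exist for special induction data, see \cite{Lynch}, \cite{BK}, \cite{Genra}. In characteristic $p$, Goodwin, Topley and Westaway \cite{GTW} recently defined a similar functor by placing ordinary parabolic induction between two Skryabin equivalences. In characteristic $0$ this composition is not available, because a parabolically induced module is in general not a Whittaker module for $e$.

\subsection{Main results}
We show that a few twisting functors turn the induced module into a Whittaker module. This gives a new proof of Losev's theorem, in the following form.

\begin{Thm}\label{Thm:main}
Let $\ug$ be a Levi subalgebra of a reductive Lie algebra $\g$. Let $\ue\in\ug$ and $e\in\g$ be nilpotent elements such that the orbit of $e$ is induced from that of $\ue$. Then there is a functor $\rho$ from finite dimensional $U(\ug,\ue)$-modules to finite dimensional $U(\g,e)$-modules, together with an isomorphism of vector spaces $\rho(V)\cong V$ natural in $V$. In particular, $\rho$ is exact and preserves dimensions.
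\end{Thm}

The functor is given by the formula
\begin{equation}\label{eq:rho}
\rho(V)=\Bigl(T_{x_r}\cdots T_{x_1}\bigl(U(\g)\otimes_{U(\p)}\uSk(V)\bigr)\Bigr)^{\m_\chi}.
\end{equation}
Here $\uSk$ is the Skryabin functor for $\ug$, the $T_{x_j}$ are twisting functors attached to certain nilpotent elements $x_j\in\g$, and the superscript denotes Whittaker vectors.

The idea is as follows. As a vector space, the induced module is $\K[z_1,\ldots,z_d]\otimes V$ with $d=\frac12\dim\Orb$, and to leading order $\g$ acts by multiplication by polynomials. If all the variables have positive Kazhdan degree, such a module is Whittaker, and its Whittaker vectors form a copy of $V$. A twisting functor replaces one variable of degree $k$ by a variable of degree $2-k$. So we remove the variables of degree $\leqslant0$ one at a time. To find an order in which this can be done, we deform the grading linearly and remove each variable at the moment when its degree reaches $0$.

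Apart from textbook material, the proof uses two results. One is the PBW theorem for W-algebras in the form given by Gan and Ginzburg. The other is the fact that $\Orb\cap(\uO+\n)$ is a single orbit of the parabolic subgroup.

We also prove that $\rho$ is compatible with the parabolic induction of ideals (Proposition \ref{Prop:ann}), as Losev's functor is. We do not prove that the two functors are isomorphic, and we neither use nor reprove the embedding of \cite[Theorem 6.3.2]{Losev}.

Several ingredients come from earlier work. Twisting functors are due to Arkhipov \cite{Arkhipov}, and the variant shifted by a character was used by Abe \cite{Abe}. Exchanging a variable for a dual one is familiar from the twisted Verma and Wakimoto modules of Feigin and Frenkel \cite{FF}. Moving a semisimple element along a segment and making an exchange at each critical value is the method of Gomez, Gourevitch and Sahi \cite{GGS} for Whittaker models over local fields. Our computation of Whittaker vectors follows \cite[Sections 5 and 6]{GG}, where the method is attributed to Kostant and Lynch.

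\subsection{Content of this paper}
Section \ref{S:notation} fixes the notation. Section \ref{S:prelim} states the two results we rely on and chooses the elements $x_j$. Section \ref{S:models} introduces polynomial models of $\g$-modules. There we construct a model of the induced module, follow it through a twisting functor, and find the Whittaker vectors in a positively graded model. These three steps are assembled in Section \ref{S:induction}.

\section{Notation and conventions}\label{S:notation}
{\bf Groups and algebras.} Let $G$ be a connected reductive group with Lie algebra $\g$, and let $P\subset G$ be the parabolic subgroup with Lie algebra $\p$. We have $\g=\n^-\oplus\ug\oplus\n$, where $\n^-$ is the opposite nilradical. We fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$. We write $\U:=U(\g)$, $\Walg:=U(\g,e)$ and $\uW:=U(\ug,\ue)$. In general, an underlined symbol denotes the analog for $(\ug,\ue)$ of an object attached to $(\g,e)$. The $\mathfrak{sl}_2$-triple of the zero element is $(0,0,0)$.

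{\bf Degrees of maps.} Consider vector spaces graded by a partially ordered abelian group. A linear map \emph{has degree $\leqslant\delta$} if it sends each homogeneous vector of degree $\gamma$ to a sum of homogeneous vectors of degrees $\leqslant\gamma+\delta$.

\medskip
\begin{tabular}{p{2.4cm}p{11.5cm}}
$\Ann(E)$& the annihilator in $\U$ of a $\g$-module $E$.\\
$E[s]$& the space $\K[s]\otimes E$.\\
$\F_kB$, $\gr B$& the terms of a filtration on $B$ and the associated graded space.\\
$\z_\g(x)$& the kernel of $\ad x$ on $\g$.
\end{tabular}

\section{W-algebras and induced orbits}\label{S:prelim}
\subsection{W-algebras}
Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\g(i)$ be the $i$-eigenspace of $\ad h$, and put $\chi:=(e,\cdot)$. The form $\omega(u,v):=\chi([u,v])$ is symplectic on $\g/\z_\g(e)$ and on $\g(-1)$. For a lagrangian subspace $\ell\subset\g(-1)$ put
$$\m:=\ell\oplus\bigoplus_{i\leqslant-2}\g(i),\qquad \m_\chi:=\{y-\chi(y)\mid y\in\m\},\qquad Q:=\U/\U\m_\chi.$$
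The subalgebra $\m$ embeds into $\g/\z_\g(e)$ as a lagrangian subspace. The W-algebra is $\Walg:=Q^{\ad\m}$. It acts on $Q$ from the right. For any $\g$-module $E$ it acts on the space $E^{\m_\chi}$ of \emph{Whittaker vectors}, that is, vectors killed by $\m_\chi$. The module $E$ is called \emph{Whittaker} if $\m_\chi$ acts on it locally nilpotently. The \emph{Skryabin functor} is $\Sk:=Q\otimes_\Walg\bullet$.

The \emph{Kazhdan degree} of an element of $\g(i)$ is $i+2$. Note that $\omega$ pairs degree $k$ with degree $2-k$. The Kazhdan degree defines filtrations on $\U$, $Q$ and $\Walg$. The algebra $\gr Q=S(\g)/(\m_\chi)=\K[\chi+\m^\perp]$ is a polynomial algebra on generators of positive degree, all vanishing at $\chi$. Let $M\subset G$ be the unipotent group with Lie algebra $\m$, and let $S\subset\g^*$ correspond to the Slodowy slice $e+\z_\g(f)$.

\begin{Thm}[\cite{Premet1}; \cite{GG}, Lemma 2.1, Theorem 4.1 and Section 5]\label{Thm:GG}\leavevmode
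\begin{enumerate}
\item The action map $M\times S\to\chi+\m^\perp$ is an isomorphism. It gives an $M$-equivariant isomorphism of graded algebras $\gr Q\cong\K[M]\otimes\K[S]$. The polynomial algebra $\K[M]$ has $\dim(\m\cap\g(i))$ generators of degree $-i$ for each $i<0$. The generators of $\K[S]$ have degrees $\geqslant2$.
\item We have $\gr\Walg=(\gr Q)^M=\K[S]$. Up to isomorphism, $\Walg$ is independent of $\ell$.
\end{enumerate}
\end{Thm}

In \cite{GG} the algebra $\g$ is complex semisimple, but the proofs apply unchanged in our setting. The theorem implies $\F_1\Walg=\F_0\Walg=\K$. We will also use that $H^1(\m,\K[M])=0$, this being the first de Rham cohomology of the affine space $M$.

\subsection{Lusztig--Spaltenstein induction}\label{SS:LS}
By \cite[Theorem 1.3]{LS}, the dense subset $\Orb\cap(\uO+\n)$ of $\uO+\n$ is a single $P$-orbit. We are free to conjugate $e$ and $\ue$, so we assume that $e$ lies in this orbit and that $\ue$ is its component in $\ug$. Comparing tangent spaces at $e$, we get
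\begin{equation}\label{eq:tangent}
[\p,e]=[\ug,\ue]\oplus\n.
\end{equation}
Hence $\z_\g(e)=[\g,e]^\perp\subset\n^\perp=\p$. Also $\chi|_\n=0$ and $\chi|_{\ug}=\uchi$.

\begin{Lem}\label{Lem:triples}
After conjugating $e$ by an element of $P$, one can choose $\mathfrak{sl}_2$-triples $(e,h,f)$ in $\g$ and $(\ue,\uh,\underline f)$ in $\ug$ so that $h\in\ug$, $[h,\ue]=2\ue$ and $[h,\uh]=0$.
\end{Lem}
\begin{proof}
Start with any triple $(e,h,f)$. By (\ref{eq:tangent}) we have $e\in[\p,e]$, so $h\in\p+\z_\g(e)=\p$. A semisimple element of $\p$ is $P$-conjugate into $\ug$, so we may assume $h\in\ug$. Then $[h,\ue]=2\ue$.

Take any triple for $\ue$ in $\ug$, and let $\uh$ be the component of $\ad h$-weight $0$ of its semisimple element. Then $[\uh,\ue]=2\ue$ and $\uh\in[\ue,\ug]$. By Morozov's lemma, $\ue$ and $\uh$ extend to a triple.
\end{proof}

Choose $\theta$ in the center of $\ug$ so that, for $h':=\uh+\theta$, the eigenvalues of $\ad h'$ are integers on $\g$ and are nonnegative on $\n^-$. The semisimple element $t:=h-h'\in\ug$ commutes with $\ue$ and $\uh$. So we can take the lagrangian subspace $\underline\ell$ in the definition of $\um$ to be $\ad t$-stable.

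We call $u\in\g$ \emph{homogeneous} if $[h',u]=iu$ and $[h,u]=ju$ for some $i,j$. Its \emph{degree} $\deg u$ is the affine function on $[0,1]$ whose value at $\tau$ is
\begin{equation}\label{eq:deg}
\deg_\tau u:=2+(1-\tau)i+\tau j.
\end{equation}
Thus $\deg_1$ is the Kazhdan degree for $(\g,e)$, and $\deg_0$ restricts to the Kazhdan degree for $(\ug,\ue)$. The slope of $\deg u$ is the $\ad t$-weight of $u$. We have $\deg[u,v]=\deg u+\deg v-2$.

Let $\cf$ be a complement to $\um\oplus\z_{\ug}(\ue)$ in $\ug$ spanned by homogeneous elements. Let
$$x_1,\ldots,x_d$$
be the union of homogeneous bases of $\n^-$ and of $\cf$, and put $k_j:=\deg_1x_j\in\Z$. We have $\deg_0x_j\geqslant1$ for all $j$. For $\n^-$ this follows from the choice of $\theta$. For $\cf$ it holds because $\um$ contains $\ug(i)$ for all $i\leqslant-2$. Since $\um$ is lagrangian in $\ug/\z_{\ug}(\ue)\cong\cf\oplus\um$, the form $\underline\omega$ pairs $\cf$ with $\um$ perfectly.

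\begin{Lem}\label{Lem:count}
The Kazhdan degrees of $\g/\z_\g(e)$, listed with multiplicities, are
$$k_1,\ 2-k_1,\ \ldots,\ k_d,\ 2-k_d.$$
\end{Lem}
\begin{proof}
Here degree means $\deg_1$. The quotient $\g/\p\cong\n^-$ contributes $k_j$ for each $x_j\in\n^-$. By (\ref{eq:tangent}), $\ad e$ maps $\p/\z_\g(e)$ isomorphically onto $\n\oplus[\ug,\ue]$, raising degrees by $2$. Since $\n$ is dual to $\n^-$, the summand $\n$ contributes $2-k_j$ for each $x_j\in\n^-$.

The map $\ad\ue$ also raises degrees by $2$, so the summand $[\ug,\ue]$ contributes the degrees of $\ug/\z_{\ug}(\ue)\cong\cf\oplus\um$. As $[h,\ue]=2\ue$, the form $\underline\omega$ pairs degree $k$ with degree $2-k$. So these are $k_j$ and $2-k_j$ for each $x_j\in\cf$.
\end{proof}

\section{Polynomial models}\label{S:models}
\subsection{Definition}
For $a\in[0,1]$ let $\Gamma_a$ be the group of affine functions $[a,1]\to\mathbb R$, ordered pointwise. Formula (\ref{eq:deg}) defines a $\Gamma_a$-grading on the vector space $\g$.

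Fix a finite dimensional $\uW$-module $V$. We have $[t,\um]\subset\um\cap\ker\uchi$, so the image of $t$ in $\uQ$ belongs to $\uW$. The commutator with this image is the derivation of $\uW$ induced by $\ad t$. Choose a function $\varphi:\K\to\Z$ with $\varphi(\lambda+1)=\varphi(\lambda)+1$, and give the generalized $\lambda$-eigenspace of $t$ in $V$ the degree $\tau\mapsto\varphi(\lambda)\tau$. Then
\begin{equation}\label{eq:V}
\text{an element of $\uW$ of $\ad t$-weight $i$ acts on $V$ with degree }\tau\mapsto i\tau.
\end{equation}

\begin{defi}\label{defi:model}
An \emph{$a$-model} of a $\g$-module $E$ consists of a $\Gamma_a$-graded polynomial algebra $A=\K[z_1,\ldots,z_d]$ with homogeneous variables, a linear map $\sigma:\g\to A$, and an identification of vector spaces $E=A\otimes V$, such that:
\begin{itemize}
\item[(M1)] $\sigma$ preserves degrees;
\item[(M2)] for homogeneous $u\in\g$, the operator $u-\sigma(u)$ on $A\otimes V$ has degree $\leqslant\deg u-2$;
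\item[(M3)] $\varepsilon\circ\sigma=\chi$ for some algebra homomorphism $\varepsilon:A\to\K$.
\end{itemize}
\end{defi}

In (M2) the polynomial $\sigma(u)$ acts by multiplication. By restricting functions, we can view an $a$-model as an $a'$-model for any $a'\in[a,1]$.

\subsection{The induced module}
Let $\n$ act on $\uSk(V)$ by zero, and put $E_0:=\U\otimes_{U(\p)}\uSk(V)$.

\begin{Prop}\label{Prop:start}
The module $E_0$ has a $0$-model with $\sigma(x_j)=z_j$ for all $j$.
\end{Prop}
\begin{proof}
We have $E_0=B\otimes_{\uW}V$, where
$$B:=\U\otimes_{U(\p)}\uQ=\U/\U(\n+\um_{\uchi}).$$
Filter $\U$ and $B$ using $\deg_0$. By the PBW theorem, $\gr B=S(\g)/(\n+\um_{\uchi})=S(\n^-)\otimes\gr\uQ$.

Apply Theorem \ref{Thm:GG} to $(\ug,\ue)$. Since $\underline\omega$ pairs $\cf$ with $\um$ perfectly, the differentials of the $x_j\in\cf$ restrict to a basis of the cotangent space of the orbit $\underline M\,\uchi$ at $\uchi$. Free homogeneous generators of $\gr\uW$ vanish on this orbit and are coordinates on $\underline S$. Together the two families give a basis of the cotangent space of $\uchi+\um^\perp$ at $\uchi$. By the graded Nakayama lemma, they freely generate $\gr\uQ$. Therefore $\gr B=\K[x_1,\ldots,x_d]\otimes\gr\uW$. It follows that the ordered monomials $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ form a basis of the right $\uW$-module $B$, and that
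\begin{equation}\label{eq:basis}
\F_kB=\bigoplus_\alpha x^\alpha\,\F_{k-\deg_0x^\alpha}\uW.
\end{equation}

Let $A$ be the quotient of $\gr B$ by the ideal generated by the elements of positive degree in $\gr\uW$. Let $\sigma$ be the composition $\g\to S(\g)\to\gr B\to A$. Then $A$ is the polynomial algebra on $z_j:=\sigma(x_j)$, and we put $\deg z_j:=\deg x_j$. Identify $A\otimes V$ with $E_0$ by $z^\alpha\otimes v\mapsto x^\alpha\otimes v$. The map $\sigma$ preserves $\deg_0$ and $\ad t$-weights, which is (M1). Evaluation at $\chi$ on $S(\g)$ factors through $A$, because $\chi|_\n=0$ and $\chi|_{\ug}=\uchi$. This is (M3).

To check (M2), take a homogeneous $u\in\g$ and write $ux^\alpha=\sum_\beta x^\beta w_\beta$ in $B$, with $w_\beta\in\uW$. Put
$$\delta_\beta:=\deg_0u+\deg_0x^\alpha-\deg_0x^\beta\in\Z.$$
By (\ref{eq:basis}), $w_\beta\in\F_{\delta_\beta}\uW$. The derivation $\ad t$ and the involution $\iota:=(-1)^{\ad h'}$ of $\U$ act compatibly on $B$ and $\uW$. By uniqueness of the expansion, $x^\beta w_\beta$ has the same $\ad t$-weight as $ux^\alpha$, and $\iota(w_\beta)=(-1)^{\delta_\beta}w_\beta$. So by (\ref{eq:V}), for homogeneous $v\in V$ the term $z^\beta\otimes w_\beta v$ of $u(z^\alpha\otimes v)$ is homogeneous of degree
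$$\deg u+\deg(z^\alpha\otimes v)-\delta_\beta.$$
The terms with $\delta_\beta<0$ vanish. For $\delta_\beta=0$ the $w_\beta$ are scalars, and these terms add up to $\sigma(u)z^\alpha\otimes v$. For $\delta_\beta=1$ we have $w_\beta\in\F_1\uW=\K$ and $\iota(w_\beta)=-w_\beta$, so $w_\beta=0$. All the remaining terms have $\delta_\beta\geqslant2$, as required.
\end{proof}

\subsection{Twisting functors}
Let $x\in\g$ be $\ad$-nilpotent and let $E$ be a $\g$-module. Make $E[s]$ a $\g$-module by letting $u\in\g$ act as
$$u(s):=\exp(-s\ad x)u\in\g[s].$$
Since $\frac{d}{ds}u(s)=-[x,u(s)]$, this action commutes with the operator $\nabla:=\frac{d}{ds}+x-\chi(x)$. We define the \emph{twisting functor} $T_x$ by
$$T_xE:=E[s]/\nabla E[s].$$
The usual definition, which we will not need, is as the cokernel of the map from $E$ to its localization at $y:=x-\chi(x)$. The two are related by $s^kv\mapsto(-1)^kk!\,y^{-k-1}v$.

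The next proposition is the key step.

\begin{Prop}\label{Prop:twist}
Let $1\leqslant j\leqslant d$. Suppose that $E$ has an $a$-model $(A,\sigma)$ in which
$$\sigma(x_i)=z_i\ \text{ for }i\geqslant j,\qquad\deg_az_i\geqslant0\ \text{ for all }i,\qquad\deg_az_j=0.$$
Then $x_j$ is $\ad$-nilpotent, and $T_{x_j}E$ has an $a$-model $(A',\sigma')$ whose variables $z_i'$ satisfy
$$\sigma'(x_i)=z_i'\ \text{ for }i>j,\qquad\deg z_i'=\deg z_i\ \text{ for }i\neq j,\qquad\deg z_j'=2-\deg z_j.$$
\end{Prop}
\begin{proof}
Write $x:=x_j$, $z:=z_j$ and $c:=\chi(x)$. The operator $\ad x$ lowers $\deg_a$ by $2$, so it is nilpotent. If $c\neq0$, then $\deg_1x=0=\deg_ax$, so $\deg x=0$ in $\Gamma_a$. Hence $z-c$ is always homogeneous of degree $\deg x$.

Grade $E[s]=A[s]\otimes V$ by putting $\deg s:=2-\deg x$. Then $\deg_as=2$, so $\deg_a$ is bounded below on $E[s]$. The operator $\frac{d}{ds}$ has degree $\deg x-2$, so (M2) gives
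\begin{equation}\label{eq:nabla}
\nabla=(z-c)+R,\qquad\text{where $R$ has degree }\leqslant\deg x-2.
\end{equation}

{\it Step 1: the space.} Let $A'\subset A[s]$ be the subalgebra generated by $s$ and the $z_i$ with $i\neq j$. Let $\pi_0:E[s]\to A'\otimes V$ be the substitution $z=c$, and put $D(v):=(v-\pi_0v)/(z-c)$. The operator $RD$ has degree $\leqslant-2$ and is therefore locally nilpotent. So $\Phi:=1+RD$ is invertible, and $\Phi^{-1}-1$ has degree $\leqslant-2$.

The operator $\Phi$ is the identity on $A'\otimes V$ and sends $(z-c)v$ to $\nabla v$. Applying it to the decomposition $E[s]=(A'\otimes V)\oplus(z-c)E[s]$, we get
$$E[s]=(A'\otimes V)\oplus\nabla E[s].$$
This identifies $T_xE$ with $A'\otimes V$. The projection onto the first summand is $\pi:=\pi_0\Phi^{-1}$, so $\pi-\pi_0$ has degree $\leqslant-2$.

{\it Step 2: the action.} A homogeneous $u\in\g$ acts on $A'\otimes V$ by $\pi\circ u(s)$. Every term $s^k(\ad x)^ku$ has degree $\deg u$. Hence $\sigma(u(s))\in A[s]$ is homogeneous of degree $\deg u$, and the operator $u(s)-\sigma(u(s))$ has degree $\leqslant\deg u-2$. By Step 1, the map
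$$\sigma'(u):=\sigma(u(s))|_{z=c}$$
satisfies (M1) and (M2). Since $\varepsilon(z)=\varepsilon(\sigma(x))=c$, condition (M3) holds for the homomorphism $A'\to\K$ given by $s\mapsto0$ and $z_i\mapsto\varepsilon(z_i)$.

{\it Step 3: the variables.} For $i>j$ we have $\sigma'(x_i)\equiv z_i$ modulo $s$. Let $\psi$ be the graded algebra endomorphism of $A'$ that sends $z_i$ to $\sigma'(x_i)$ for $i>j$ and fixes the other variables, including $s$. Then $\psi-1$ preserves degrees and maps $s^kA'$ to $s^{k+1}A'$. Since $\deg_a\geqslant2k$ on $s^kA'$, the map $\psi-1$ is locally nilpotent, and $\psi$ is an automorphism. It remains to put $z_j':=s$ and $z_i':=\psi(z_i)$ for $i\neq j$.
\end{proof}

\subsection{Whittaker vectors}
In this subsection $a=1$, so degrees are numbers and $\deg$ is the Kazhdan degree.

\begin{Prop}\label{Prop:Wh}
Suppose that $V\neq0$ and that $E$ has a $1$-model with $\deg z_j=\max(k_j,2-k_j)$ for all $j$.
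\begin{enumerate}
\item The subspace $\ell:=\g(-1)\cap\ker\sigma$ is lagrangian, and $E$ is a Whittaker module for the corresponding subalgebra $\m$.
\item The evaluation map $A\otimes V\to V$ at $z_1=\dots=z_d=0$ restricts to an isomorphism $E^{\m_\chi}\to V$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) All variables have degree $\geqslant1$. By Lemma \ref{Lem:count}, exactly $\frac12\dim\g(-1)$ of them have degree $1$. Since $\sigma$ maps $\g(-1)$ to their span, $\dim\ell\geqslant\frac12\dim\g(-1)$.

By (M1), $\sigma$ vanishes on $\g(i)$ for $i<-2$ and takes constant values on $\g(-2)$. By (M3), these constants are given by $\chi$. So $\sigma=\chi$ on $\m=\ell\oplus\bigoplus_{i\leqslant-2}\g(i)$, and (M2) says that
\begin{equation}\label{eq:lower}
y-\chi(y)\text{ acts with degree }\leqslant i\qquad\text{for }y\in\m\cap\g(i).
\end{equation}
For $y,y'\in\ell$ it follows that both $[y,y']=yy'-y'y$ and $[y,y']-\chi([y,y'])$ act with degree $\leqslant-2$. As $E\neq0$, we get $\chi([y,y'])=0$. So $\ell$ is lagrangian. The degrees in $E$ are bounded below, so $E$ is Whittaker by (\ref{eq:lower}).

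(2) For $y\in\m\cap\g(i)$ let $\bar y$ be the component of degree $i$ of the operator $y-\chi(y)$. These operators make $A\otimes V$ a graded $\m$-module, which we denote by $\bar E$. The action integrates to $M$, because $\m$ lowers degrees and the degree $\leqslant k$ part of $\bar E$ is finite dimensional for each $k$.

Taking components of degree $i+\deg u$ in the identity $[y-\chi(y),u]=[y,u]$, we get
$$[\bar y,\sigma(u)]=\sigma([y,u]),\qquad u\in\g.$$
Since $\sigma=\chi$ on $\m$, the map $\sigma$ extends to a homomorphism of graded algebras $\gr Q\to A$. By the last identity, it makes $\bar E$ an $M$-equivariant module over $\gr Q$, and hence over its subalgebra $\K[M]$ from Theorem \ref{Thm:GG}. An $M$-equivariant quasi-coherent sheaf on $M$ is trivial, so multiplication gives an isomorphism
\begin{equation}\label{eq:free}
\K[M]\otimes\bar E^{\m}\xrightarrow{\sim}\bar E.
\end{equation}
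In particular, the homomorphism $\K[M]\to A$ is injective.

Since $\m$ is lagrangian in $\g/\z_\g(e)$, the degrees of $\g/\z_\g(e)$ split into pairs $(n,2-n)$, where $n$ runs over the degrees of the generators of $\K[M]$. A list of integers splits into pairs $(n,2-n)$ with $n\geqslant1$ in at most one way. So by Lemma \ref{Lem:count}, the algebras $\K[M]$ and $A$ have generators of the same degrees. Hence $\K[M]\to A$ is an isomorphism. Now (\ref{eq:free}) shows that evaluation at $0$ maps $\bar E^\m$ isomorphically onto $V$.

It remains to pass from $\bar E$ to $E$. Let $\partial$ and $\bar\partial$ be the Chevalley differentials on the graded space $\bigwedge\m^*\otimes A\otimes V$ for the actions $y\mapsto y-\chi(y)$ and $y\mapsto\bar y$. Then $\bar\partial$ preserves degrees and $\partial-\bar\partial$ lowers them. By (\ref{eq:free}), $H^1(\m,\bar E)=0$.

Take $v\in\bar E^\m$ homogeneous of degree $k$. If $\partial v\neq0$, then its top component is a $\bar\partial$-cocycle of some degree $k'<k$. So it equals $\bar\partial v'$ with $v'$ of degree $k'$, and replacing $v$ by $v-v'$ lowers the degree of $\partial v$. After finitely many such steps we reach a Whittaker vector whose top component is the original $v$. Conversely, the top component of a Whittaker vector lies in $\bar E^\m$. Thus $\gr(E^{\m_\chi})=\bar E^\m$. So the evaluation map $E^{\m_\chi}\to V$ is an isomorphism on associated graded spaces, and hence an isomorphism.
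\end{proof}

\section{Parabolic induction for W-algebras}\label{S:induction}
\subsection{Proof of the main theorem}
Number the elements $x_j$ so that $k_j\leqslant0$ exactly when $j\leqslant r$. Recall that $\deg_0x_j\geqslant1$. So for $j\leqslant r$ the function $\deg x_j$ decreases and has a unique zero $a_j\in(0,1]$. Choose the numbering so that $a_1\leqslant\dots\leqslant a_r$, and put $a_0:=0$.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $E_j:=T_{x_j}E_{j-1}$ for $j=1,\ldots,r$. We claim that $E_j$ has an $a_j$-model in which
$$\deg z_i=2-\deg x_i\ \text{ for }i\leqslant j,\qquad z_i=\sigma(x_i)\ \text{ for }i>j.$$
For $j=0$ this is Proposition \ref{Prop:start}. For $j>0$, view the model of $E_{j-1}$ as an $a_j$-model. The number $\deg_{a_j}x_i$ is $\leqslant0$ for $i<j$, equals $0$ for $i=j$, and is $\geqslant0$ for $i>j$. So $\deg_{a_j}z_i\geqslant0$ for all $i$, with equality for $i=j$. Proposition \ref{Prop:twist} now gives the claim for $E_j$.

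View the model of $E_r$ as a $1$-model. Its variables have degrees $\max(k_j,2-k_j)$, so Proposition \ref{Prop:Wh} applies whenever $V\neq0$. If there is no such $V$, there is nothing to prove.

At every step, $A$ and $\sigma$ were constructed without reference to $V$. So the lagrangian subspace $\ell=\g(-1)\cap\ker\sigma$ is the same for all $V$, and by Theorem \ref{Thm:GG}(2) we may use it to define $\Walg$. Then $\rho(V):=E_r^{\m_\chi}$ is a $\Walg$-module depending functorially on $V$. This is the functor (\ref{eq:rho}).

The identifications $E_j=A\otimes V$ are natural in $V$. Indeed, they are given by $z^\alpha\otimes v\mapsto x^\alpha\otimes v$ for $j=0$, and then by the inclusions $A'\otimes V\subset A[s]\otimes V$. So the isomorphism $\rho(V)\to V$ of Proposition \ref{Prop:Wh}(2) is natural in $V$.
\end{proof}

\begin{Ex}
Let $\g=\mathfrak{sl}_2$, $\p=\K h\oplus\K e$, $\ue=0$ and $\chi(f)=1$. With $\theta=0$ we have $d=r=1$, $x_1=f$ and $\deg_\tau f=2-2\tau$. If $V$ is one-dimensional, then $E_0=\K[f]$ is a Verma module and $E_1=\K[f,(f-1)^{-1}]/\K[f]$. The space $\rho(V)$ is spanned by $(f-1)^{-1}$.
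\end{Ex}

\subsection{Behavior of ideals}
By Skryabin's theorem \cite[Appendix]{Premet1}, every Whittaker module $E$ is isomorphic to $\Sk(E^{\m_\chi})$. In particular, $\Sk(\rho(V))\cong E_r$.

\begin{Prop}\label{Prop:ann}
For every finite dimensional $\uW$-module $V$ we have
$$\Ann\Sk(\rho(V))=\Ann\bigl(\U\otimes_{U(\p)}\uSk(V)\bigr).$$
\end{Prop}

Losev's map $\bullet^\dagger$ on ideals satisfies $\Ann_\Walg(N)^\dagger=\Ann\Sk(N)$ for every $\Walg$-module $N$, see \cite[Theorem 1.2.2(ii)]{Wquant}. So the proposition is the statement of \cite[Corollary 6.4.2]{Losev} for our functor.

\begin{proof}
It suffices to show that $\Ann(T_xE)=\Ann(E)$ in the setting of Proposition \ref{Prop:twist}. We use the notation of its proof. Two-sided ideals are stable under $\ad x$, so $\Ann(E)$ kills $E[s]$ and hence $T_xE$.

Conversely, put $L:=\Ann(T_xE)\cdot E[s]$. This is a $\K[s]$-submodule contained in $\nabla E[s]$. Suppose that $L\subset\nabla^kE[s]$ for some $k\geqslant1$, and take $v=\nabla^kv'\in L$. Since $[\nabla,s]=1$, we have
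$$k\nabla^{k-1}v'=\nabla^k(sv')-sv\in\nabla^kE[s],$$
so $v\in\nabla^{k+1}E[s]$. Thus $L\subset\nabla^kE[s]$ for all $k$. By (\ref{eq:nabla}), the top $\deg_a$-component of a nonzero element of $L$ would be divisible by every power of $z-c$. Hence $L=0$. So $\Ann(T_xE)$ kills $E[s]$, and therefore also its quotient $E[s]/sE[s]=E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} N. Abe, \emph{Generalized Jacquet modules of parabolic induction}, arXiv:0710.3206.
\bibitem{Arkhipov} S. Arkhipov, \emph{Algebraic construction of contragradient quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. 40 (2004), 27--68.
\bibitem{BK} J. Brundan, A. Kleshchev, \emph{Shifted Yangians and finite W-algebras}, Adv. Math. 200 (2006), 136--195.
\bibitem{FF} B. Feigin, E. Frenkel, \emph{Affine Kac--Moody algebras and semi-infinite flag manifolds}, Comm. Math. Phys. 128 (1990), 161--189.
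\bibitem{GG} W. L. Gan, V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. 2002, no. 5, 243--255.
\bibitem{Genra} N. Genra, \emph{Screening operators and parabolic inductions for affine W-algebras} (with an appendix by S. Nakatsuka), arXiv:1806.04417.
\bibitem{GGS} R. Gomez, D. Gourevitch, S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017), 223--256.
\bibitem{GTW} S. M. Goodwin, L. Topley, M. Westaway, \emph{Parabolic induction for modular finite W-algebras}, arXiv:2606.21280.
\bibitem{Wquant} I. Losev, \emph{Quantized symplectic actions and W-algebras}, J. Amer. Math. Soc. 23 (2010), 35--59.
\bibitem{Losev} I. Losev, \emph{1-dimensional representations and parabolic induction for W-algebras}, Adv. Math. 226 (2011), 4841--4883; arXiv:0906.0157.
\bibitem{LS} G. Lusztig, N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) 19 (1979), 41--52.
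\bibitem{Lynch} T. E. Lynch, \emph{Generalized Whittaker vectors and representation theory}, Ph.D. thesis, MIT, 1979.
\bibitem{Premet1} A. Premet, \emph{Special transverse slices and their enveloping algebras} (with an appendix by S. Skryabin), Adv. Math. 170 (2002), 1--55.
\bibitem{Premet2} A. Premet, \emph{Commutative quotients of finite W-algebras}, Adv. Math. 225 (2010), 269--306.
\end{thebibliography}
\end{document}
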